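# Absence of stability islands for nodal standing waves in an extended BEC

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractive square well in a uniform Bose–Einstein condensate (BEC) supports stationary radial wavefunctions with nodes. These have been reported to be dynamically stable in intervals of the well depth. We prove that in an unbounded condensate, in two or three dimensions, no such interval exists unless the well radius belongs to a countable exceptional set. For all other radii, and all but countably many depths, every state with $n\ge1$ nodes has exactly $2n$ or $2n-1$ growing radial modes. The result needs no smallness assumption and no golden-rule hypothesis. We show that a mode which fails to radiate on an interval of depths must continue along the entire family of states, and we then exclude such modes in narrow wells. For narrow wells we also obtain the growth rates.

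## I. Introduction

A condensate surrounding an attractive potential can have stationary wavefunctions that change sign. Such solutions of the Gross–Pitaevskii equation were found around ions [2], and they also describe the repulsive branch of the Bose polaron [3]. Can they survive small perturbations?

Kalas, Solenov and Timmermans [1] studied this question numerically for a two-dimensional square well, with a density that tends to a constant at infinity. They found kink-like states, which were always unstable, and atomic-like states, which passed in and out of stability as the well deepened. They also proposed that a state is stable whenever two Schrödinger operators, called $L_\pm$ below, have matching negative levels.

That analysis takes the squared mode frequency to be real, because it is an eigenvalue of $L_-L_+$. However, this product is not self-adjoint, and it can have complex eigenvalues when both factors are indefinite. Physically, two condensate atoms collide, one falls into a bound level, and the other escapes.

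This mechanism is known. An embedded mode of negative energy becomes unstable under perturbation if a golden-rule coefficient is nonzero [4–6]. Oscillatory instability has been established for one-dimensional dark solitons in weak potentials [7], and computations indicate that the stability windows of a doubly quantized vortex close as the container grows [8].

The difficulty is to show, for a given potential and without a small parameter, that the modes really do radiate. Nonradiating modes are expected for specially tuned operators [9]. Criteria that compare the numbers of negative levels [4, 10] detect only nonoscillatory growth. Recent virial arguments against embedded eigenvalues [11] concern the focusing equation without a potential.

Here we settle the question for almost every square well. Let $n_+$ be the number of negative radial levels of $L_+$, which is $n$ or $n-1$ for a state with $n$ nodes. Apart from exceptional parameters, described in Section V, the number of growing radial modes is exactly $n+n_+$. Matching levels therefore do not give stability.

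Section II constructs all radial nodal states. Section III counts growing modes and proves an all-or-nothing property of nonradiating ones. Section IV treats narrow wells, Section V proves the general theorem, and Section VI concludes.

## II. Nodal BEC Wavefunctions

We measure energy in units of the chemical potential and length in units of $\xi/\sqrt2$, where $\xi$ is the coherence length of Ref. [1]. In dimension $d=2$ or $3$,

$$i\partial_t\Psi=-\Delta\Psi+U\Psi+(|\Psi|^2-1)\Psi,\qquad U=-V\,\Theta(b-r),\quad V>0. \tag{1}$$

We put $k=b\sqrt V$, which is $\pi\eta/2$ in Ref. [1]. A *state* is a real radial $C^1$ stationary solution $\phi$ with $\phi\to1$ at infinity. As in Refs. [1, 2], we match inner and outer solutions at $r=b$.

Let $\mathcal K_\sigma,\mathcal I_\sigma$ denote $K_0(\sigma r),I_0(\sigma r)$ for $d=2$, and $e^{-\sigma r}/r,\ \sinh(\sigma r)/(\sigma r)$ for $d=3$. Write $\mathcal K=\mathcal K_{\sqrt2}$ and $\mathcal I=\mathcal I_{\sqrt2}$. The Volterra kernel of $\Delta-\sigma^2$,

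$$D_\sigma(r,s)=s^{d-1}[\mathcal K_\sigma(r)\mathcal I_\sigma(s)-\mathcal I_\sigma(r)\mathcal K_\sigma(s)],$$

is entire in $\sigma^2$.

Outside the well, $y=\phi-1$ obeys $\Delta y=(2+3y+y^2)y$. It therefore decays exponentially, and for a unique real $a$,

$$y(r)=a\mathcal K(r)+\int_r^\infty D_{\sqrt2}(r,s)(3y^2+y^3)\,ds. \tag{2}$$

For bounded complex $a$ and large $r_0$, Eq. (2) is a contraction in the norm $\sup|y/\mathcal K|$ on functions holomorphic in $\operatorname{Re}r>r_0$. It defines a solution $\phi_a$, analytic in $a$, with $\phi_a-1=O(|\mathcal K|)$ in that half-plane.

Let $P$ be the open set of real $(a,b)$, $b>0$, for which $\phi_a$ extends to $[b,\infty)$. Let $P_b$ be its section at fixed $b$.

**Lemma 1.** *For $a\neq0$, $\phi_a'$ has the sign of $-a$ throughout. Each $P_b$ is an interval containing $0$, so $P$ is connected.*

*Proof.* Put $W=(1-\phi^2)^2/2$. The equation gives
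$$\phi'^2-W=2(d-1)\int_r^\infty \phi'^2\,\frac{ds}{s}>0,$$
so $\phi'$ never vanishes.

Set $h=\partial_a\phi/(r\phi')$, $\beta=W/\phi'^2<1$ and $Z=-r^{d+1}\phi'^2h'-r^dWh$. The operator $-\Delta+3\phi^2-1$ annihilates $\partial_a\phi$ and maps $r\phi'$ to $2\phi(1-\phi^2)$. Hence $(r^{d+1}\phi'^2h')'=-r^dW'h$, and
$$Z'=\beta Z/r-(d-\beta)r^{d-1}Wh.$$
Since $Z$ decays exponentially, it has the sign of $h$ as long as $h$ has no zero further out. Then $|h|$ increases inward, so $h$ has no zero and $\partial_a\phi>0$. Thus for $a'$ between $0$ and $a$, the solution $\phi_{a'}$ is trapped between $1$ and $\phi_a$, and it exists wherever $\phi_a$ does. ∎

Inside the well we use $x=r/b$, $M=b^2(1+V)$ and $\Phi(x)=\pm b\phi(bx)$:
$$\Delta\Phi+M\Phi-\Phi^3=0,\qquad \Phi(0)=A\in(0,\sqrt M).$$
The energy $\mathcal E=\Phi'^2/2+M\Phi^2/2-\Phi^4/4$ decreases, so $|\Phi|<A$ for $x>0$ and $\Phi$ oscillates. The polar angle of $(\Phi,-\Phi')$ starts at $0$ and crosses multiples of $\pi/2$ only upward. Let $R$ and $\tau$ be the modulus and the accumulated angle at $x=1$.

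**Lemma 2.** *The map $(M,A)\mapsto(R,\tau)$ is an analytic diffeomorphism onto $(0,\infty)^2$.*

*Proof.* Let $\zeta=\partial_A\Phi$ and $\mathcal L=-\Delta-M+3\Phi^2$. Then $\mathcal L\zeta=0$, $\mathcal L\partial_M\Phi=\Phi$ and $\mathcal L(x\Phi)'=2M\Phi$. The Jacobian is therefore a nonzero multiple of $N(1)$, where

$$N(x)=\int_0^x\zeta\Phi\,s^{d-1}ds=\frac{x^{d-1}}{2M}\left[\zeta'(x\Phi)'-\zeta(x\Phi)''\right]. \tag{3}$$

We also have $(\mathcal L-2\Phi^2)\Phi=0$ and $(\mathcal L+(d-1)x^{-2})\Phi'=0$. By Sturm comparison, the $j$th zero of $\zeta$ lies between the $j$th zero of $\Phi$ and the $j$th positive zero of $\Phi'$. The local minima of $N$ thus occur at the zeros of $\zeta$. There $\zeta'$, $\Phi$ and $\Phi'$ all have sign $(-1)^j$. By Eq. (3), $N>0$ for all $x>0$.

Next suppose that $R$ and $\tau$ stay bounded while $M\to\infty$. Then $\mathcal E(1)\le CM$. Since $\mathcal E'\ge-2(d-1)\mathcal E/x$ and $\mathcal E\ge M\Phi^2/4$, the function $\Phi$ is bounded on $[1/2,1]$. Sturm comparison gives $\tau\to\infty$, a contradiction.

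For bounded $M$, the limit $A\to0$ gives $R\to0$, and the limit $A\to\sqrt M>0$ gives $\tau\to0$. The map is thus a proper local diffeomorphism from a connected set to a simply connected one, and so it is bijective. ∎

**Proposition 3.** *For each $n\ge1$, the $n$-node states of all wells correspond bijectively to the points of $P$. The depth $V$ is analytic on $P$.*

*Proof.* Write $(b\phi_a(b),-b^2\phi_a'(b))=R(\cos\tau_a,\sin\tau_a)$. By Lemma 1 we can take $\tau_a\in(-\pi,\pi/2)$. There is a node in $r\ge b$ precisely when $\tau_a\le-\pi/2$. Matching with $n$ nodes in total therefore means $\tau=n\pi+\tau_a$, and Lemma 2 gives a unique inner solution.

The resulting depth is positive. Indeed, $\phi'^2-W+V\phi^2\Theta(b-r)$ is nonincreasing on either side of $b$, changes by $-V\phi(b)^2$ at $b$, and tends to zero. It decreases strictly inside, so $V[\phi(0)^2-\phi(b)^2]>0$.

No state is missed. If $\phi(0)^2\ge1+V$, then $|\phi|$ is nondecreasing in the well and exceeds $1$ at the edge, contrary to Lemma 1. ∎

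## III. Bogoliubov Spectrum: Formalism

Fix $n\ge1$. The real and imaginary parts of a perturbation proportional to $e^{\lambda t}$ satisfy

$$L_-g=\lambda f,\quad L_+f=-\lambda g,\qquad L_-=-\Delta+U+\phi^2-1,\quad L_+=L_-+2\phi^2. \tag{4}$$

Operators act on radial functions unless stated otherwise. The frequency is $\omega=i\lambda$. A *growing mode* is an $L^2$ solution with $\operatorname{Re}\lambda>0$, counted with the algebraic multiplicity of $\omega^2$ for $L_-L_+$. Pairing Eq. (4) with $f$ and $g$ gives

$$|\operatorname{Re}\lambda|\le\|\phi\|_\infty^2. \tag{5}$$

### 1. Counting the growing modes

Since $L_-\phi=0$, the operator $L_-$ has exactly $n$ negative eigenvalues and no $L^2$ kernel. Since $L_+>L_-$, we have $n_++\dim\ker L_+\le n$.

Away from $r=b$, $L_+\phi'=-(d-1)\phi'/r^2$. The restrictions of $\phi'$ to the intervals between its consecutive zeros in $[0,b]$ are therefore negative directions of $L_+$. This gives $n_+\ge n-1$ always, and $n_+=n$ when $a\ge0$.

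If $a<0$ and $\phi(b)\ge0$, the remaining unbounded interval gives one more negative direction, because the edge contributes $-Vb^{d-1}\phi(b)\phi'(b)\le0$. Thus $n_+=n$, and $L_+$ is invertible, whenever all nodes lie in the well.

Differentiating the stationary equation gives $L_+\partial_a\phi=(\partial_aV)\Theta(b-r)\phi$. Any element of $\ker L_+$ is proportional to $\zeta$ in the well, and $N(1)>0$. Hence $L_+$ has a kernel exactly when $\partial_aV=0$. This does not happen at $a=0$, so

$$L_+\text{ is invertible outside a discrete subset of each }P_b. \tag{6}$$

The next statement adapts the criterion of Jones and Grillakis [4] and the index counts of Refs. [6, 7, 12]. We include a proof because the spectrum here has no gap.

**Proposition 4.** *Let $L_+$ be invertible.*

*(i) If $n_+=n-1$, there is a growing mode with real $\lambda$.*

*(ii) If Eq. (4) has no nonzero imaginary eigenvalue, there are exactly $n+n_+$ growing modes.*

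*Proof.* (i) For $s>0$, the self-adjoint operator $L_-+sL_+^{-1}$ has strictly positive essential spectrum. For small $s$ it has at least $n$ negative eigenvalues. For large $s$ it has at most $n_+$, since it is bounded below by $L_++sL_+^{-1}-2\|\phi\|_\infty^2$. It therefore has a kernel for some $s>0$, which gives $\lambda=\sqrt s$.

(ii) The form $[f,h]=\langle f,L_+h\rangle$ makes radial $H^1$ a Pontryagin space with $n_+$ negative squares. Let $T=L_-L_+$ act on those $f\in H^2$ with $L_+f\in H^2$ and $Tf\in H^1$. It is symmetric for this form.

For $z\notin[0,\infty)$, the map $L_--zL_+^{-1}:H^2\to L^2$ is a compact perturbation of the invertible map $-\Delta-z(2-\Delta)^{-1}$. By Eq. (5) it is invertible for large negative $z$. Hence $T$ is self-adjoint in the Pontryagin space. By analytic Fredholm theory, its spectrum off $[0,\infty)$ consists of isolated eigenvalues of finite multiplicity.

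Let $\mathcal N$ be the spectral subspace of finitely many of these eigenvalues, closed under conjugation. The forms $[\cdot,(T-s)\cdot]$ are nondegenerate on $\mathcal N$ for all $s\ge0$, so their signature is constant. Comparing $s=0$ with $s\to\infty$, and writing "ind" for the number of negative squares on $\mathcal N$, we get
$$\dim\mathcal N=\operatorname{ind}[\cdot,T\cdot]+\operatorname{ind}[\cdot,\cdot]\le n+n_+.$$
Here we used $[f,Tf]=\langle L_+f,L_-L_+f\rangle$, which has $n$ negative squares on the whole domain. We may therefore let $\mathcal N$ include all such eigenvalues.

On the orthogonal complement of $\mathcal N$, the operator $T$ has no eigenvalue. Positive ones are excluded by hypothesis, and zero is excluded because $L_-$ has no $L^2$ kernel. By Pontryagin's theorem [13], a self-adjoint operator on a Pontryagin space with at least one negative square has an eigenvector. The complement is therefore a Hilbert space, on which $T\ge0$. Both forms have all their negative squares on $\mathcal N$, and equality follows. ∎

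### 2. Pure modes

It remains to control imaginary eigenvalues. With $Y=(f,g)^T$, Eq. (4) reads

$$\Delta Y=(\Lambda+Q)Y,\qquad \Lambda=\begin{pmatrix}2&\lambda\\-\lambda&0\end{pmatrix},\qquad Q=U+(\phi^2-1)\begin{pmatrix}3&0\\0&1\end{pmatrix}. \tag{7}$$

Every solution satisfies

$$[r^{d-1}(\phi Y'-\phi'Y)]'=r^{d-1}\phi\,(2\phi^2f+\lambda g,\,-\lambda f)^T. \tag{8}$$

On the strip $\mathcal S=\{|\operatorname{Re}\theta|<\pi/2\}$ we set
$$\lambda=\sin2\theta,\quad \kappa=\sqrt2\cos\theta,\quad \nu=\sqrt2\sin\theta,\quad \mathbf e_\theta=(\cos\theta,-\sin\theta)^T.$$
The eigenvalues of $\Lambda$ are $\kappa^2$ and $\nu^2$. We have $\Lambda\mathbf e_\theta=\kappa^2\mathbf e_\theta$, and $\operatorname{Re}\kappa>0$ in $\mathcal S$.

We define a Jost solution on the whole strip by rotating the integration contour, a device from potential scattering [14]:

$$Y(r)=\mathcal K_\kappa(r)\mathbf e_\theta+\int_r^{r+e^{i\alpha}\infty}D_{\sqrt\Lambda}(r,s)Q(s)Y(s)\,ds. \tag{9}$$

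Call $\alpha\in(-\pi/2,\pi/2)$ *admissible* if $\operatorname{Re}[e^{i\alpha}(\sqrt2+\kappa-\sigma)]>0$ for $\sigma=\pm\kappa,\pm\nu$.

Admissible directions exist on $\overline{\mathcal S}\setminus\{\pm\pi/2\}$. By symmetry, take $\operatorname{Re}\theta,\operatorname{Im}\theta\ge0$, and note that $\kappa\pm\nu=2\cos(\theta\mp\pi/4)$. If $\operatorname{Re}\theta\le\pi/4$ or $\theta$ is real, then $\alpha=0$ works. Otherwise all four numbers $\sqrt2+\kappa-\sigma$ have arguments in $(-\pi,0]$, and $\alpha$ slightly below $\pi/2$ works.

For $s=r+te^{i\alpha}$ and $\operatorname{Re}r$ large, Gronwall's inequality bounds the kernel by $Ce^{(\rho+\delta)t}$. Here $\rho=\max_\sigma\operatorname{Re}(\sigma e^{i\alpha})$ and $\delta>0$ is arbitrarily small. Also $|Q(s)|\le Ce^{-\sqrt2\operatorname{Re}s}$. For admissible $\alpha$, Eq. (9) is thus a contraction in the norm $\sup|Y/\mathcal K_\kappa|$ on a distant half-plane, locally uniformly in the parameters.

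The admissible directions form an interval, so by Cauchy's theorem the iterates do not depend on $\alpha$. Continuing inward gives a solution $Y(r;\theta)\sim\mathcal K_\kappa\mathbf e_\theta$ on $r>0$. It is analytic in $\theta\in\mathcal S$ and continuous up to the boundary except at $\pm\pi/2$.

We call $\theta\in\mathcal S$ a **pure mode** if $Y(\cdot\,;\theta)$ is regular at the origin. A pure mode is an $L^2$ solution of Eq. (4). Conversely, *every nonzero imaginary eigenvalue gives a pure mode*. In that case we may take $\theta$ and $\nu$ imaginary. The $\nu$ channel then oscillates, and the only solutions square integrable at infinity are multiples of $Y$.

The Wronskian $r^{d-1}(f_1f_2'-f_1'f_2-g_1g_2'+g_1'g_2)$ is constant, nondegenerate, and zero on the plane of regular solutions. Taking it at $r=b$ between $Y$ and a basis of that plane defines a function $F(a,b,\theta)\in\mathbb C^2$. This function is jointly analytic on $P\times\mathcal S$, and its zeros are exactly the pure modes.

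**Lemma 5.** *As $(a,b)$ ranges over a compact subset of $P$, the pure modes stay in a compact subset of $\mathcal S$.*

*Proof.* There are three ways to leave the strip.

*Large $|\lambda|$.* For $|\lambda|\ge2$ the spectral projections of $\Lambda$ are bounded, and $|\kappa|,|\nu|\asymp|\lambda|^{1/2}$. Every eigenfunction decays exponentially and satisfies $Y=-(-\Delta+\Lambda)^{-1}QY$, with the outgoing kernel in an open channel. For $\operatorname{Re}\sigma\ge0$,
$$|\mathcal I_\sigma(r_<)\mathcal K_\sigma(r_>)|\le C|\sigma|^{-1/2}(r_<r_>)^{-(2d-3)/4}.$$
Estimating $\sup r^{(2d-3)/4}|Y|$ gives, for every eigenvalue with $|\lambda|\ge2$,

$$|\lambda|^{1/4}\le C\int_0^\infty|Q|\,r^{1/2}dr, \tag{10}$$

with an absolute constant $C$. This bounds $\operatorname{Im}\theta$.

*The lines $\operatorname{Re}\theta=\pm\pi/2$, $\operatorname{Im}\theta\ne0$.* Here $\lambda$ and $\kappa$ are imaginary and nonzero, and $\Lambda$ is Hermitian. The flux $r^{d-1}\operatorname{Im}(Y^\dagger Y')$ is constant and is nonzero at infinity. So $Y$ is not regular, and $F\ne0$.

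*The points $\pm\pi/2$.* By symmetry let $\theta\to\pi/2$. Then $\kappa\to0$, $\lambda=O(\kappa)$ and $\nu=\sqrt2+O(\kappa^2)$. Choose $\alpha=\pm\pi/4$ so that $\operatorname{Re}(\kappa e^{i\alpha})\ge|\kappa|/\sqrt2$. This direction is admissible. We work on the ray $r_0+te^{i\alpha}$, with $r_0$ large and fixed, and put $\ell=\ln(1/|\kappa|)$.

In the first iterate of Eq. (9), the $\kappa$ channel contributes $O(\ell e^{-\operatorname{Re}r})$. The projection on the $\nu$ channel is $\operatorname{diag}(1,0)+O(\kappa)$, while $Q$ is diagonal and $\mathbf e_\theta=(0,-1)^T+O(\kappa)$. Using $Q=O(|\mathcal K|)$, we bound the contribution of that channel by
$$C|\kappa|\,|e^{-\nu r}|\int e^{C|\kappa|^2|s|}\,|\mathcal K_\kappa(s)|\,|ds|\le C|e^{-\nu r}|.$$
The integral operator is a uniform contraction in the norm $\sup e^{\operatorname{Re}r}|\cdot|$ on the ray. Hence $Y-\mathcal K_\kappa\mathbf e_\theta$ and its derivative are $O(\ell e^{-\operatorname{Re}r})$.

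At $r_*=r_0+|\kappa|^{-1/4}e^{i\alpha}$, this gives $r^{d-1}(\phi g'-\phi'g)\to1$. If $Y$ were regular, it would be $O(\ell)$ on $[0,r_0]$ as well as on the ray. Integrating Eq. (8) from $0$ through $r_0$ to $r_*$ would then make the same quantity $O(\ell|\kappa|^{1-d/4})\to0$, a contradiction. ∎

**Lemma 6.** *Let $P'$ be $P$ or one of the intervals $P_b$. Exactly one of the following holds.*

*(A) The states in $P'$ that have a pure mode lie, locally, in the zero set of a nonzero real-analytic function.*

*(B) Along every path in $P'$ there is a continuously varying pure mode.*

*Proof.* We use Weierstrass preparation and two standard facts about analytic germs: they have greatest common divisors, and coprime germs remain coprime at nearby points [15].

By Lemma 5, a point $p_0\in P'$ has finitely many pure modes $\theta_j$, and those of nearby real points $p$ lie near them. At $(p_0,\theta_j)$ write $F=h_j\cdot(G_1,G_2)$, where $G_1,G_2$ are coprime and $h_j$ is a Weierstrass polynomial in $\theta$, possibly $1$.

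The germ $h_j$ remains a greatest common divisor at nearby points. The roots of $\prod_jh_j(p,\cdot)$, with multiplicity, are therefore independent of the choice of $p_0$. Their number is locally constant, and hence constant on $P'$.

If this number is positive, the roots form a continuous unordered tuple. Such a tuple can be labeled continuously along a path [16], which gives (B). If the number is zero, the components of $F$ are coprime at each $(p_0,\theta_j)$. Their resultant in $\theta$ is then a nonzero germ in $p$ that vanishes at all common zeros, which gives (A). ∎

## IV. Bogoliubov Spectrum: Narrow Wells

Let $H=-\Delta-k^2\Theta(1-x)$, and write $(u,v)=\int_0^\infty uv\,x^{d-1}dx$. The $l$th level $-E_l(k)$ of $H$ exists above a threshold $k_l$, and $E_l$ increases with $k$. We need three real regular solutions:

- $\psi_l$ is the normalized bound state.
- $\chi_e$ is the scattering state of energy $e>0$, normalized so that $\operatorname{Im}(H-e-i0)^{-1}$ has kernel $\pi\chi_e(x)\chi_e(y)$.
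- $w$ is the zero-energy solution. Away from thresholds we normalize it so that, for $x\ge1$, $w=\ln x+\text{const}$ if $d=2$ and $w=1+\text{const}/x$ if $d=3$.

The amplitude of the collision described in Section I is

$$\Omega_l(k)=(\chi_{E_l},\,w^2\psi_l). \tag{11}$$

### 1. The collision amplitude

**Lemma 7.** *The zeros of $\Omega_l$ are isolated. For $d=2$, $E_l\Omega_l^2\to(\pi\ln2)^2/16$ as $k\downarrow k_l$.*

*Proof.* Let $y_e$ solve $Hy_e=ey_e$, with $y_e(0)$ independent of $e$, and put $E=E_l$. Up to a nonzero factor, $\Omega_l$ equals $\widetilde\Omega=(y_E,y_0^2\,y_{-E})$. With $y_e(0)=1$, this is analytic on $(k_l,\infty)$, because $y_{-E}$ decays exponentially. It suffices to show that it is nonzero for small $E$. The three solutions have Cauchy data at $x=1$ that agree to relative order $E$.

For $d=3$ and $x\ge1$, this matching gives
$$|y_E|\le C/x,\qquad |y_{-E}|\le Ce^{-\sqrt Ex}/x,\qquad |y_0|\le C(\sqrt E+1/x).$$
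The region $x>x_1$ therefore contributes $O(1/x_1+\sqrt E)$. Hence $\widetilde\Omega$ tends to the integral of the fourth power of the threshold solution, which is positive.

For $d=2$, put $t=\sqrt E\,x$ and choose the common normalization so that $y_{-E}=K_0(t)$ outside the well. With $\gamma$ Euler's constant, matching gives
$$y_0=-\ln(te^\gamma/2)+o(1)(1+|\ln t|),\qquad y_E=-\tfrac\pi2Y_0(t)+o(1)(|J_0|+|Y_0|).$$
The interior contributes $O(\ln^4E)$ to $\widetilde\Omega$. Thus $E\widetilde\Omega\to\frac\pi2m''(0)$, where
$$m(p)=-\int_0^\infty K_0(t)Y_0(t)\,(te^\gamma/2)^p\,t\,dt.$$

Formula 6.576.3 of Ref. [17] and Kummer's sum give
$$\int_0^\infty t^{s-1}K_0J_0\,dt=\frac{2^{s-3}}{\pi}\,\Gamma(s/2)\,\Gamma(s/4)^2\sin\frac{\pi s}{4}.$$
Rotating $t\to te^{i\pi/4}$ shows that the Mellin transform of $K_0(t)K_0(-it)=\frac\pi2K_0(iJ_0-Y_0)$ is $e^{i\pi s/4}$ times a real number. Replacing $J_0$ by $-Y_0$ therefore replaces the sine by a cosine. It follows that
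$$m(p)=-\frac{e^{\gamma p}}{2\pi}\,\Gamma\!\left(1+\tfrac p2\right)\Gamma\!\left(\tfrac12+\tfrac p4\right)^2\sin\frac{\pi p}4=-\frac{\pi p}{8}(1-p\ln2)+O(p^3).$$
So $m''(0)=\frac\pi4\ln2\neq0$. The stated limit follows from the normalizations $\psi_l\simeq\pm\sqrt{2E}\,K_0$ and $\chi_E\simeq\pm Y_0/\sqrt2$. ∎

### 2. Growth rates

By a *narrow limit* we mean a family of $n$-node states with $b\to0$, $|a|\mathcal K(b)$ bounded, and $\tau\to\tau_0>0$.

For $s\ge r$ we have $|D_{\sqrt2}|\le\mathcal K(r)\mathcal I(s)s^{d-1}$ and $|\partial_rD_{\sqrt2}|\le2|\mathcal K'(r)|\mathcal I(s)s^{d-1}$. Also $\int_0^\infty\mathcal I\mathcal K^2s^{d-1}ds<\infty$. A continuity argument in Eq. (2) then gives

$$\phi-1=a\mathcal K\,(1+O(a)),\qquad \phi'=a\mathcal K'(1+O(a))\qquad(r\ge b). \tag{12}$$

In particular $R=O(b)$. By the proof of Lemma 2, $M$ is bounded and $A\to0$. Hence $\Phi/A$ tends to the linear solution with angle $\tau_0$. That angle increases strictly with $k$, so it determines a limit $k\to k_0>0$. Moreover $\phi$ is uniformly bounded, and $q(x)=b^2(\phi(bx)^2-1)$ satisfies

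$$|q|\le Cb^2,\qquad\int_0^\infty|q|e^{bx}dx\le Cb. \tag{13}$$

Put $\varepsilon=1/\ln(1/b)$ for $d=2$ and $\varepsilon=1$ for $d=3$. If $k_0$ is not a threshold, then

$$\phi(bx)/\varepsilon\to w(x),\qquad|\phi(bx)|\le C\varepsilon\ln(2+x). \tag{14}$$

For $d=3$ this follows from $\phi(b)+b\phi'(b)\to1$. For $d=2$ we have $b\phi'(b)\sim-a$ and $\phi(b)=O(a)$, so Eq. (12) forces $a\sim-\varepsilon$.

Every nonthreshold $k$ with $n$ levels is realized exactly by a narrow limit. For $d=2$, the angle $\tau_a$ sweeps from $0$ to $-\pi+o(1)$ as $a$ goes from $0$ to $-2/\mathcal K(b)$. For $d=3$, the choice $a=cb$ gives the outer profile $1+c/x$, with any real $c$. In both cases the limits $k_0$ cover a neighborhood of $k$, and the intermediate value theorem applies.

**Proposition 8.** *In a narrow limit the following hold.*

*(i) For eigenvalues with $b^2|\lambda|$ bounded below, $b^2\lambda$ approaches the set $\{\pm iE_l(k_0)\}$.*

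*(ii) If $k_0$ is not a threshold and $\Omega_l(k_0)\neq0$, the eigenvalues near $\pm iE_l/b^2$ form one quartet $\pm\lambda,\pm\bar\lambda$, with*

$$\operatorname{Re}\lambda=\pi\,b^2\varepsilon^4\,\Omega_l(k_0)^2\,(1+o(1)). \tag{15}$$

*For any fixed $c>0$ and small $b$, their eigenfunctions are not $O(e^{-cx})$.*

*Proof.* By Eqs. (5) and (10), $b^2\lambda$ is bounded and its real part is $O(b^2)$. By symmetry take $\operatorname{Re}\omega>0$ and $\operatorname{Im}\omega\ge0$.

In the variables $(f,-ig)$, the matrix $\Lambda$ becomes $\begin{pmatrix}2&\omega\\\omega&0\end{pmatrix}$. A complex orthogonal transformation brings $b^2\Lambda$ to $\operatorname{diag}(z,-e)$, where $z=b^2(1+\sqrt{1+\omega^2})$ and $e=z-2b^2$. Equation (7) becomes

$$(H+z)v=-S_1,\qquad(H-e)u=-S_2,\qquad\begin{pmatrix}S_1\\S_2\end{pmatrix}=q\,\mathsf C(z)\begin{pmatrix}v\\u\end{pmatrix}. \tag{16}$$

The matrix $\mathsf C$ is symmetric, analytic in $z$, and real for real $z$. It tends to $\begin{pmatrix}2&1\\1&2\end{pmatrix}$.

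The kernel of $G(e)=(H-e)^{-1}$ is the product of the regular and outgoing solutions divided by their Wronskian. Hence
$$|G(e;x,y)|\,y^{d-1}\le Ce^{b(x+y)/2}\left(\frac{1+y}{1+x}\right)^{(d-1)/2}$$
for bounded $e$ away from zero and from the levels, provided $\operatorname{Im}\sqrt e\ge-b/2$. This range includes a continuation slightly across the positive axis. By Eq. (13), $Gq$ is $O(b)$ as an operator in the norm $\sup e^{-bx/2}(1+x)^{(d-1)/2}|\cdot|$.

An eigenfunction satisfies $v=-G(-z)S_1$ and $u=-G(e)S_2$. It must therefore vanish unless $z$ approaches some $E_l$. This proves (i).

Near $E=E_l(k)$, write $G(-z)=\psi_l(\psi_l,\cdot)/(z-E)+G^\perp(z)$. By the maximum principle, $G^\perp$ obeys the same kernel bound. The system
$$v=\psi_l-G^\perp S_1,\qquad u=-G(e)S_2$$
has a unique solution, analytic in $z$, with $\|v-\psi_l\|+\|u\|=O(b^2)$. Every eigenfunction is a multiple of this solution, and Eq. (16) reduces to
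$$z-E=\Sigma(z),\qquad\Sigma(z)=-(\psi_l,S_1)=O(b^2).$$
The function $\Sigma$ is analytic on a disc of radius proportional to $b$ about $E$. So $\Sigma'=O(b)$ on a smaller disc, and there is exactly one root $z_*$.

Let $\mathcal A(z)=(\chi_e,S_2)$. Since $(\chi_e,\psi_l)=0$, Eqs. (13) and (14) give, throughout the disc,

$$\mathcal A(z)=b^2\mathsf C_{21}\,(\chi_e,\phi(b\,\cdot)^2\psi_l)+O(b^3)=b^2\varepsilon^2(\Omega_l+o(1)). \tag{17}$$

For real $z$, the quantity $(\bar v,S_1)+(\bar u,S_2)$ is real. Substituting for $v$ and $u$ gives $\operatorname{Im}\Sigma=\pi|\mathcal A|^2$. Therefore
$$\operatorname{Im}z_*=\pi|\mathcal A(\operatorname{Re}z_*)|^2(1+O(b))>0.$$
The root lies where $G(e)$ is the true resolvent, so it is an $L^2$ eigenvalue. Equation (15) follows from $b^2\omega=\sqrt{z(z-2b^2)}$.

Finally, if $u=O(e^{-cx})$, integration by parts in Eq. (16) gives $\mathcal A(z_*)=0$. This contradicts Eq. (17). ∎

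These states are counterexamples to the criterion of Ref. [1]. Take $k_0$ away from the thresholds of all angular sectors. Since $b^2L_\pm=H+O(b^2)$, both operators have at least as many negative levels as $H$ in each sector. In the radial sector this gives $n_+=n$.

In the other sectors, Eq. (12) gives $x^2q\to0$ uniformly. The perturbation is then a vanishing fraction of the centrifugal term, and no additional level appears. The negative levels of $L_+$ and $L_-$ thus match in every sector, although the state is unstable.

### 3. Exclusion of persistent pure modes

**Proposition 9.** *For all sufficiently small $b$, alternative (A) holds on $P_b$.*

*Proof.* First take $a=0$. Then $\phi=1$ and $Y=\mathcal K_\kappa\mathbf e_\theta$ exactly outside the well. Consider pure modes as $b\to0$. By Eq. (10) we may assume that $b\kappa\to\kappa_0$, with $\operatorname{Re}\kappa_0\ge0$.

Suppose $\kappa_0=0$. Then $b^2\lambda\to0$, so regular solutions are asymptotically proportional to $\phi$ in the well, and $|Y|\le C|Y(b)|$ there. Equation (8) gives
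$$|bY'(b)|\le Cb^2(1+|\lambda|)\,|Y(b)|,\qquad|bg'(b)|\le Cb^2|\lambda|\,|Y(b)|.$$
If $|\kappa|\ge1$, we use the first bound with $1+|\lambda|\le C|\kappa|^2$. If $|\kappa|<1$, we use the second with $|\lambda|\le C|\kappa|$ and $|Y(b)|\le C|g(b)|$. Either way,
$$|b\mathcal K_\kappa'(b)/\mathcal K_\kappa(b)|\le C|b\kappa|.$$
But the left side is at least $c/\ln(1/|b\kappa|)$, a contradiction.

So $\kappa_0\neq0$. The limit of $Y/|Y(b)|$ is then a fixed vector times a regular solution of $(H+\kappa_0^2)y=0$ that equals $\mathcal K_{\kappa_0}$ outside. An imaginary $\kappa_0$ is excluded by flux conservation. Hence $\kappa_0=\sqrt{E_l}$ for some $l\le n$.

Now suppose that (B) holds on $P_b$ for a sequence $b\to0$. By Lemma 7 we can choose $\tau_*\in(-\pi/2,0)$ so that the value $k_*$ with linear angle $n\pi+\tau_*$ has $\Omega_l(k_*)\ne0$ for all $l\le n$. This $k_*$ is not a threshold.

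Decrease $a$ from $0$ until $\tau_a$ first equals $\tau_*$. This happens before $a=-2/\mathcal K(b)$, where $\phi(b)<0$. Every narrow limit taken along these paths has $k_0\ge k_*$ and exactly $n$ levels, all with $E_l\ge E_n(k_*)>0$.

Follow the continuous pure mode supplied by (B). At $a=0$, $(b\kappa)^2$ is close to some $E_l$. Since $\lambda^2=\kappa^2(2-\kappa^2)$, Proposition 8(i) confines $(b\kappa)^2$ to small neighborhoods of $0$ and of $\pm E_l$, uniformly along the path. By continuity it stays near the positive values $E_l$.

At the end of the path, the mode is therefore an eigenfunction near $\pm iE_l/b^2$ that is $O(e^{-\sqrt{E_l}\,x/2})$. This contradicts Proposition 8(ii). ∎

## V. Dynamical Instability in Wells of General Radius: Theorem

**Theorem.** *Let $d=2$ or $3$, and let $n\geq1$. For every radius $b$, the radial $n$-node states of Eq. (1), over all depths, form a single analytic curve parametrized by $a\in P_b$.*

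*There is a set $\mathcal B_n\subset(0,\infty)$, with only finitely many points in each interval $(0,b_1]$, for which the following holds. If $b\notin\mathcal B_n$, then for all $a$ outside a discrete subset of $P_b$ the state has exactly*

$$n+n_+\in\{2n-1,\,2n\} \tag{18}$$

*growing radial modes. The number is $2n$ when all nodes lie in the well.*

*In particular, for all but countably many radii, at most countably many depths support a dynamically stable radial state with nodes. The wells $(b,V)$ that support such a state have measure zero.*

*Proof.* The first statement follows from Lemma 1 and Proposition 3.

Let $\mathcal B_n$ be the set of radii for which (B) holds on $P_b$. By Proposition 9 it contains no small $b$. Alternative (B) on $P$ would imply (B) on every $P_b$, so (A) holds on $P$.

Suppose that $\mathcal B_n$ accumulates at some $b_0>0$. Near $(0,b_0)$, the analytic function supplied by (A) would vanish on infinitely many lines $b=\text{const}$ accumulating at $b_0$. It would then vanish identically, a contradiction. So $\mathcal B_n\cap(0,b_1]$ is finite.

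For $b\notin\mathcal B_n$, alternative (A) on $P_b$ says that the states with a pure mode form a discrete set. By Eq. (6), so do the states with noninvertible $L_+$. All remaining states have no nonzero imaginary eigenvalue, and Proposition 4(ii) gives Eq. (18).

Taking the union over $n$ gives the countability statement. The exceptional subset of $P$ lies locally in zero sets of nonzero analytic functions, so it has measure zero. The same is true of its image under the smooth map $(a,b)\mapsto(b,V)$. ∎

## VI. Conclusions

In an unbounded condensate, no open region of square-well parameters supports a dynamically stable radial state with nodes. Nondegenerate states with $n_+=n-1$ always have a nonoscillatory radial instability, in line with the findings of Ref. [1] for kink-like states. States with $n_+=n$, which include the candidates for reentrant stability, have $2n$ growing radial modes outside the exceptional set.

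The patterns can still be long-lived. By Eq. (15), the radial growth time in a narrow well scales as $b^{-2}$ in three dimensions and as $b^{-2}\ln^4(1/b)$ in two. For a shallow two-dimensional level of binding energy $E_B=E_l/b^2$, taking first $b\to0$ and then $E_l\to0$, Lemma 7 gives
$$\operatorname{Re}\lambda\simeq\frac{\pi^3(\ln2)^2}{16}\;\frac{1}{E_B\,\ln^4(1/b)}.$$

Our argument does not show that the exceptional sets are empty. It therefore does not decide any single prescribed well, such as the example in Fig. 1 of Ref. [1], but it shows that arbitrarily small changes of radius and depth produce instability. It also does not cover finite containers, where the discrete phonon spectrum may allow stability windows, as it does for vortices [8].
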